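\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[a4paper,left=3.2cm,right=3.2cm,top=2.54cm,bottom=2.54cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title[A direct proof for the mass-critical inhomogeneous NLS]{A direct proof of
global well-posedness and scattering for the mass-critical inhomogeneous NLS
when $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Miao and Zheng showed that $L^2(\R^d)$ solutions of
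$i\partial_tu+\Delta u=\pm|x|^{-b}|u|^{\frac{4-2b}{d}}u$ are global and scatter
when $d\ge3$ and $0<b<\min\{2,\frac d2\}$, provided that in the focusing case
the mass lies below that of the ground state. We give a short proof of this
theorem by an a priori estimate. The proof covers all $0<b<2$ and gives explicit
Strichartz bounds, which are polynomial in the mass in the defocusing case.

We split the solution into an average of its dilates and a remainder, and we
replace the dilation generator $A$ in the virial identity by the bounded operator
$R\arctan(A/R)$. Both operations commute with scaling, so there is no frequency
scale to follow in time. The weight $|x|^{-b}$ makes the errors smaller than the
main terms by a power of $R$. No concentration compactness, stability theory,
bilinear estimate or induction on frequency is used.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}
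This paper concerns the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu+\Delta u=F(u):=\mu|x|^{-b}|u|^{\alpha}u,
\qquad (t,x)\in\R\times\R^d,\\
u(0)=u_0\in L^2(\R^d),
\end{cases}
\qquad \alpha:=\frac{4-2b}{d},
\end{equation}
with $d\ge3$ and $0<b<2$. The equation is \emph{defocusing} if $\mu=+1$ and
\emph{focusing} if $\mu=-1$. We work with the same class of solutions as Liu,
Miao and Zheng \cite{LMZ}. Below, $L^{r,2}$ denotes a Lorentz space.

\begin{defn}[Strong solution]
Put $\gamma:=\frac{2d+8-4b}{d}$ and $\rho:=\frac{2d+8-4b}{d+2-2b}$. A
\emph{solution} on an interval $I$ is a function $u$ which lies in
$C_tL^2_x\cap L^\gamma_tL^{\rho,2}_x$ on each compact subinterval of $I$ and
satisfies
\[
u(t)=e^{i(t-t_*)\Delta}u(t_*)-i\int_{t_*}^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau,
\qquad t,t_*\in I.
\]
It has \emph{maximal lifespan} if it has no extension to a larger interval, and
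it is \emph{global} if $I=\R$.
\end{defn}

The mass $M(u):=\|u(t)\|_{L^2}^2$ is conserved. It is also unchanged by the
symmetry $u\mapsto\lambda^{d/2}u(\lambda^2t,\lambda x)$ of \eqref{nls}. A global
solution \emph{scatters} if there are $u_\pm\in L^2$, necessarily unique, with
\begin{equation}\label{scatter}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{L^2}=0.
\end{equation}

For the classical equation ($b=0$), large data scattering in $L^2$ was first
obtained for radial data, by Tao, Visan and Zhang \cite{TVZ}, Killip, Tao and
Visan \cite{KTV}, and Killip, Visan and Zhang \cite{KVZ}. Dodson removed the
symmetry assumption, in \cite{Dodson1,Dodson2,Dodson3} for the defocusing equation
and in \cite{Dodson4} for the focusing equation below the ground state. All these
proofs reduce the problem to a minimal counterexample, in the manner of Kenig and
Merle \cite{KM}. Very recently, Wang \cite{Wang} gave a proof without profile
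decompositions for the defocusing equation with $d=2$, based on a modified energy
and bilinear virial identities.

For $b>0$, the local theory in the above class is due to Aloui and Tayachi
\cite{AT}. The \emph{ground state} $Q$ is the unique positive radial $H^1$ solution
of $\Delta Q+|x|^{-b}Q^{\alpha+1}=Q$; see \cite{GS,Yanagida}. The focusing solution
$e^{it}Q$ does not scatter. Genoud \cite{Genoud} proved, for $0<b<\min\{2,d\}$, the
sharp Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\frac{2}{\alpha+2}\int_{\R^d}|x|^{-b}|f|^{\alpha+2}\,dx
\le\Big(\frac{\|f\|_{L^2}}{\|Q\|_{L^2}}\Big)^{\alpha}\|\nabla f\|_{L^2}^2,
\qquad f\in H^1(\R^d).
\end{equation}
Throughout the paper we write
\[
m:=\|u_0\|_{L^2},\qquad
\delta:=\begin{cases}1,&\mu=+1,\\ 1-(m/\|Q\|_{L^2})^\alpha,&\mu=-1.\end{cases}
\]
By \eqref{GN}, the energy of any $f\in H^1$ with $\|f\|_{L^2}\le m$ satisfies
\begin{equation}\label{coercive}
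E(f):=\frac12\|\nabla f\|_{L^2}^2
+\frac{\mu}{\alpha+2}\int_{\R^d}|x|^{-b}|f|^{\alpha+2}\,dx
\ge\frac\delta2\|\nabla f\|_{L^2}^2 .
\end{equation}

\begin{thm}\label{T:1}
Let $d\ge3$, $0<b<2$, $\mu\in\{-1,+1\}$ and $u_0\in L^2(\R^d)$. If $\mu=-1$,
suppose that $M(u_0)<M(Q)$. Then the maximal-lifespan solution of \eqref{nls} is
global and scatters in the sense of \eqref{scatter}. Moreover, if $2\le q\le\infty$
and $\frac2q+\frac dr=\frac d2$, then
\begin{equation}\label{bound}
\|u\|_{L^q_tL^{r,2}_x(\R\times\R^d)}
\le C(d,b,q)\,m\,\Big(\frac{1+m^\alpha}{\sqrt\delta}\Big)^{1+\frac2b}.
\end{equation}
\end{thm}

For $b<\min\{2,\frac d2\}$, and without \eqref{bound}, this is
\cite[Theorem 1.1]{LMZ}. The proof given there, the only earlier one we know,
constructs an almost periodic solution with a frequency scale $N(t)$. It then
proves long time Strichartz estimates by bilinear estimates and induction on
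frequency. It excludes the rapid cascade through additional regularity, and the
quasi-soliton through a frequency localized Morawetz estimate and Dodson's smoothing
algorithm for $N(t)$.

A cutoff in space or in frequency singles out a length, which has to be compared
with that of the solution. We use a cutoff that singles out no length. Let
\[
U(s)f(x):=e^{ds/2}f(e^sx),\qquad \Lambda:=x\cdot\nabla+\tfrac d2,
\qquad A:=-i\Lambda .
\]
Thus $A$ is the self-adjoint generator of the unitary group $U(s)=e^{isA}$ on $L^2$.
For a parameter $R\ge4$, set
\begin{equation}\label{P}
P:=\Big(1+\frac\Lambda R\Big)^{-1}=R\int_0^\infty e^{-Rs}U(-s)\,ds,
\qquad v:=Pu,\qquad h:=u-v=\frac1R\Lambda v .
\end{equation}
We measure these functions in two norms with the scaling of $\dot H^1$,
\[
\|f\|_X:=\|f\|_{L^{\frac{2d}{d-2}}},\qquad
\|f\|_Y:=\big\||x|^{-\frac b2}f\big\|_{L^p},\quad p:=\frac{2d}{d-2+b}.
\]
All nonlinear errors will be controlled by the single quantity
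\[
\cE:=\|h\|_{L^2_tY}+R^{-1}\|v\|_{L^2_tY}.
\]
The next two estimates hold for either sign $\mu$ and for any mass. Time norms are
taken over $J$, and the constants depend only on $d$ and $b$.

\begin{prop}[Long time Strichartz estimate]\label{P:LTS}
Let $u$ be a solution on a compact interval $J\ni0$, and let $R\ge4$. Then
$v\in L^2_tH^1_x$, $h\in L^2_t(X\cap Y)$, and
\begin{equation}\label{LTS}
\|h\|_{L^2_tX}\le C\big(m+R^{-\frac12}\|\nabla v\|_{L^2_{t,x}}+m^\alpha\cE\big).
\end{equation}
\end{prop}

\begin{prop}[Morawetz estimate]\label{P:Mor}
Under the same assumptions,
\begin{equation}\label{Mor}
\frac1R\int_JE(v(t))\,dt\le C\big(m^2+m^\alpha\cE^2\big).
\end{equation}
\end{prop}

Both come from differentiating $\langle R\arctan(A/R)z,z\rangle$ along solutions $z$
of the linear inhomogeneous equation. Since $h=R^{-1}\Lambda v$, Hardy's inequality
shows that $\cE$ is smaller than
$\|h\|_{L^2_tX}+R^{-1/2}\|\nabla v\|_{L^2_{t,x}}$ by a factor $R^{-b/4}$. The errors
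are therefore absorbed once $R$ is large. This is the step that needs $b>0$.

Several of the ideas have earlier sources. The passage from a bounded observable
with positive commutator to a smoothing estimate is the Putnam--Kato argument
\cite{Kato}, and $A$ is the standard conjugate operator of Mourre theory
\cite{Mourre}. Closest to our linear estimate is the work of Soffer \cite{Soffer},
who showed that $i[-\Delta,\tanh(A/R)]$ is positive. B.~Liu and Soffer \cite{LS}
applied such observables to nonlinear equations with solutions bounded in $H^1$.
Lemma \ref{L:mono} is a variant of Soffer's computation; we choose $\arctan$ because
it matches the resolvent $P$. The plan of pairing a truncated Morawetz estimate with
a long time Strichartz estimate for the discarded part is Dodson's
\cite{Dodson1,Dodson4}. Averages over a different symmetry, time translation,
replace frequency cutoffs in X.~Liu's compactness argument for the inverse-square
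potential \cite{Liu}. Weighted Strichartz norms were used in the local theory of
the inhomogeneous equation by Kim, Lee and Seo \cite{KLS}. For intercritical
inhomogeneous equations with $H^1$ data, virial proofs of scattering without
concentration compactness were given by Murphy \cite{Murphy} and by Campos and
Cardoso \cite{CC}, following Dodson and Murphy \cite{DM}. What is added here is the
use of the splitting \eqref{P} and the factorization \eqref{factor}, which let such
an argument close at $L^2$ regularity.

We use no result from \cite{LMZ}. Besides \eqref{GN} and the inequalities of
H\"older, Hardy and Sobolev, the only estimates we quote are the endpoint Strichartz
estimate and the one-dimensional Mikhlin theorem.

Section \ref{S:2} contains the local theory and the basic properties of $P$.
Section \ref{S:3} deduces Theorem \ref{T:1} from Propositions \ref{P:LTS} and
\ref{P:Mor}, which are proved in Sections \ref{S:4} and \ref{S:5}. A multiplier
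bound is verified in the Appendix.

\section{Preliminaries}\label{S:2}
\subsection{Some notations}
The constants implicit in $\lesssim$ depend only on $d$, $b$ and the exponents
displayed. They never depend on $R$, on the solution or on the time interval. We put
$\langle f,g\rangle:=\int f\bar g\,dx$ and $\cD:=C_c^\infty(\R^d\setminus\{0\})$, and
$\cS$ is the Schwartz space. The dual norms of $X$ and $Y$ for this pairing are
\[
\|G\|_{X'}=\|G\|_{L^{\frac{2d}{d+2}}},\qquad
\|G\|_{Y'}=\big\||x|^{\frac b2}G\big\|_{L^{p'}}.
\]
The letter $Z$ stands for either $X$ or $Y$. Functions of $A$ are defined by the
spectral theorem and act on vector fields componentwise.

\subsection{Lorentz spaces and nonlinear estimates}
We have $\frac1p=\frac b2\cdot\frac12+(1-\frac b2)\frac{d-2}{2d}$ and
$\frac1{p'}=\frac\alpha2+\frac1p$. Hence H\"older's inequality gives
\begin{align}
\|f\|_Y&\le\big\||x|^{-1}f\big\|_{L^2}^{\frac b2}\|f\|_X^{1-\frac b2},\label{interp}\\
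\big\||x|^{-b}|f|^\alpha g\big\|_{Y'}&\le\|f\|_{L^2}^\alpha\|g\|_Y.\label{nonlin}
\end{align}
By \eqref{interp} and the inequalities of Hardy and Sobolev,
\begin{equation}\label{Hardy}
\big\||x|^{-1}f\big\|_{L^2}+\|f\|_X+\|f\|_Y\lesssim\|\nabla f\|_{L^2},
\qquad f\in H^1 .
\end{equation}
We also use the pointwise bound
\begin{equation}\label{diff}
|F(f)-F(g)|\lesssim|x|^{-b}(|f|^\alpha+|g|^\alpha)|f-g| .
\end{equation}

About Lorentz spaces we need three facts \cite{ONeil}. The spaces $L^{r,s}$ increase
with $s$, and $L^{r,r}=L^r$. For $0<a<d$ we have $|x|^{-a}\in L^{d/a,\infty}$.
Finally,
\begin{equation}\label{Holder}
\|fg\|_{L^{r,2}}\lesssim\|f\|_{L^{r_1,\infty}}\|g\|_{L^{r_2,2}},
\qquad \tfrac1r=\tfrac1{r_1}+\tfrac1{r_2},\quad 1<r,r_1,r_2<\infty .
\end{equation}
As $p'<2<p$, these facts give the continuous embeddings
\begin{equation}\label{embed}
L^{\frac{2d}{d-2},2}\subset Z,\qquad Z'\subset L^{\frac{2d}{d+2},2}
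\qquad(Z=X,Y).
\end{equation}

\subsection{Strichartz estimate and local well-posedness}
Solutions of the linear equation
\begin{equation}\label{lin}
i\partial_tz+\Delta z=G
\end{equation}
are understood in the sense of Duhamel's formula.

\begin{prop}[{Keel--Tao \cite[Theorem 10.1]{KT}}]\label{P:SZ}
Let $d\ge3$, $2\le q\le\infty$ and $\frac2q+\frac dr=\frac d2$. Let $z$ solve
\eqref{lin} on an interval $I\ni t_*$, with $z(t_*)\in L^2$ and
$G\in L^2_tL_x^{\frac{2d}{d+2},2}$. Then $z\in C_tL^2_x$ and
\[
\|z\|_{L^q_tL^{r,2}_x}\lesssim\|z(t_*)\|_{L^2}+\|G\|_{L^2_tL_x^{\frac{2d}{d+2},2}} .
\]
\end{prop}

Combining this with \eqref{embed}, we get for $Z=X$ and for $Z=Y$
\begin{equation}\label{SZ}
\|z\|_{L^\infty_tL^2_x}+\|z\|_{L^2_tX}+\|z\|_{L^2_tY}
\lesssim\|z(t_*)\|_{L^2}+\|G\|_{L^2_tZ'} .
\end{equation}

\begin{rem}[Approximation]\label{R:approx}
Let $J$ be compact. Call $G$ \emph{simple} if it is a finite sum of terms
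$a(t)\varphi(x)$ with $a\in C(J)$ and $\varphi\in\cD$. Call a solution of \eqref{lin}
\emph{regular} if $G$ is simple and $z(t_*)\in\cS$; then $z\in C^1(J;\cS)$. Simple
functions are dense in $L^2_tZ'$. So if $z(t_*)\in L^2$ and $G\in L^2_tZ'$, then by
\eqref{SZ} there are regular solutions $z_n$, with forcing terms $G_n$, such that
\[
G_n\to G\ \text{ in }L^2_tZ',\qquad
z_n\to z\ \text{ in }C_tL^2_x\cap L^2_tX\cap L^2_tY .
\]
\end{rem}

The local theory is standard \cite{AT}. We include the argument to show that it
works for every $b<2$.

\begin{prop}[Local well-posedness]\label{P:LWP}
For each $u_0\in L^2$ there is a solution of \eqref{nls} in a neighborhood of $t=0$,
and solutions are unique. On any compact subinterval of its lifespan, a solution
satisfies $u\in L^2_t(X\cap Y)$, $F(u)\in L^2_tY'$ and $\|u(t)\|_{L^2}=m$.
\end{prop}
\begin{proof}
We have $\frac2\gamma+\frac d\rho=\frac d2$, $\frac{\alpha+1}\gamma=\frac12$ and
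$\frac bd+\frac{\alpha+1}{\rho}=\frac{d+2}{2d}$. By \eqref{diff} and two applications
of \eqref{Holder},
\begin{equation}\label{contract}
\|F(u)-F(\tilde u)\|_{L^2_tL_x^{\frac{2d}{d+2},2}}
\lesssim\Big(\|u\|^\alpha_{L^\gamma_tL^{\rho,2}_x}
+\|\tilde u\|^\alpha_{L^\gamma_tL^{\rho,2}_x}\Big)
\|u-\tilde u\|_{L^\gamma_tL^{\rho,2}_x}.
\end{equation}
On a short interval, $e^{it\Delta}u_0$ is small in $L^\gamma_tL^{\rho,2}_x$. By
Proposition \ref{P:SZ}, the Duhamel map is then a contraction of a small ball of that
space. Uniqueness follows from \eqref{contract} after subdividing into intervals on
which both solutions have small norm.

For any solution on a compact interval, \eqref{contract} with $\tilde u=0$,
Proposition \ref{P:SZ} and \eqref{embed} give $u\in L^2_t(X\cap Y)$. Then
$F(u)\in L^2_tY'$ by \eqref{nonlin}. The identity
$\|z(t)\|_{L^2}^2-\|z(t_*)\|_{L^2}^2=2\int_{t_*}^t\im\langle G,z\rangle\,d\tau$ holds
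for regular solutions of \eqref{lin}, and so it holds for $u$ by Remark
\ref{R:approx}. Since $\langle F(u),u\rangle$ is real, the mass is conserved.
\end{proof}

\subsection{Averaging over dilations}
A change of variables gives
\begin{equation}\label{scaling}
\|U(s)f\|_Z=e^s\|f\|_Z,\qquad \|U(s)G\|_{Z'}=e^{-s}\|G\|_{Z'},\qquad
\nabla U(s)=e^sU(s)\nabla .
\end{equation}
Since $R\ge4$, the integral in \eqref{P} and the integral
$P^*=R\int_0^\infty e^{-Rs}U(s)\,ds$ define operators of norm at most $2$ on $Z$, $Z'$
and $H^2$, and of norm at most $1$ on $L^2$. They satisfy
$\langle PG,f\rangle=\langle G,P^*f\rangle$ for $G\in Z'$ and $f\in Z$. For $f\in H^2$,
differentiation under the integral sign gives
\begin{equation}\label{gradP}
\nabla Pf=\frac{R}{R+1+iA}\nabla f,\quad
\nabla P^*f=\frac{R}{R-1-iA}\nabla f,\quad
\Delta Pf=\frac{R}{R+2+iA}\Delta f .
\end{equation}
Recalling that $P=R(R+iA)^{-1}$, we deduce
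\begin{equation}\label{comm}
\|\nabla P^*f\|_{L^2}\le2\|\nabla Pf\|_{L^2},\qquad
P\Delta f-\Delta Pf=\frac2RP\Delta Pf .
\end{equation}

Next, define
\[
B:=R\arctan\frac AR,\qquad W:=w\Big(\frac AR\Big),\quad\text{where}\quad
w(a):=i\,\frac{(1+a^2)\arctan a-a}{a^2}-1 .
\]
The singularity of $w$ at $0$ is removable. The operator $B$ is self-adjoint on $L^2$,
with norm at most $\frac\pi2R$. In the variable $a=A/R$, the symbol of $1-P$ is
$\frac{ia}{1+ia}=\frac{ia+a^2}{1+a^2}$, and $w$ is chosen so that
$i\arctan a=\frac{ia}{1+ia}+\frac{a^2}{1+a^2}w(a)$. Therefore, on $L^2$,
\begin{equation}\label{factor}
iB=R(1-P)+R(1-P^*)W(1-P).
\end{equation}

\begin{lem}\label{L:mult}
For $Z=X,Y$, $f\in L^2\cap Z$ and $R\ge4$,
\[
\|Bf\|_Z\lesssim R\|f\|_Z,\qquad \|Wf\|_Z\lesssim\|f\|_Z .
\]
\end{lem}

This is Mikhlin's theorem in the variable $\log|x|$; see the Appendix for the
details. We end the section by describing how $P$ interacts with the nonlinearity.

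\begin{lem}\label{L:F}
Let $f\in L^2\cap Y$. Put $v=Pf$ and $h=f-v$, and suppose that $v\in H^1$. Then
\begin{align}
\|F(f)-F(v)\|_{Y'}&\lesssim\|f\|_{L^2}^\alpha\|h\|_Y,\label{F1}\\
\|(1-P)F(f)\|_{Y'}&\lesssim\|f\|_{L^2}^\alpha\big(\|h\|_Y+R^{-1}\|v\|_Y\big),\label{F2}\\
\re\langle F(v),\Lambda v\rangle
&=\frac{2\mu}{\alpha+2}\int_{\R^d}|x|^{-b}|v|^{\alpha+2}\,dx.\label{F3}
\end{align}
\end{lem}
\begin{proof}
Note that $\|v\|_{L^2}\le\|f\|_{L^2}$, and that $v$ and $\Lambda v=Rh$ belong to $Y$.
Estimate \eqref{F1} follows from \eqref{diff} and \eqref{nonlin}.

Write $r=|x|$, so that $\Lambda=r\partial_r+\frac d2$. As $v\in H^1$, it is locally
absolutely continuous on almost every open ray from the origin. The same is true of
$F(v)$, because $\zeta\mapsto|\zeta|^\alpha\zeta$ is $C^1$. The chain rule along rays
gives $|\Lambda F(v)|\lesssim|x|^{-b}|v|^\alpha(|\Lambda v|+|v|)$. By \eqref{nonlin},
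\[
\|\Lambda F(v)\|_{Y'}\lesssim\|f\|_{L^2}^\alpha\big(R\|h\|_Y+\|v\|_Y\big).
\]
Since $F(v)-U(-s)F(v)=\int_0^sU(-\tau)\Lambda F(v)\,d\tau$, we get from \eqref{P} and
\eqref{scaling}
\[
\|(1-P)F(v)\|_{Y'}\le\|\Lambda F(v)\|_{Y'}\int_0^\infty Re^{-Rs}(e^s-1)\,ds
=\frac{\|\Lambda F(v)\|_{Y'}}{R-1}.
\]
Together with \eqref{F1} and the boundedness of $P$ on $Y'$, this proves \eqref{F2}.

For \eqref{F3}, we start from
\[
\re\big(F(v)\overline{\Lambda v}\big)
=\mu r^{-b}\Big(\frac{r\partial_r|v|^{\alpha+2}}{\alpha+2}+\frac d2|v|^{\alpha+2}\Big).
\]
Both terms on the right are integrable on $\R^d$, by \eqref{nonlin}. Thus on almost
every ray the function $r^{d-b}|v|^{\alpha+2}$ lies in $L^1(dr/r)$ and has its
derivative in $L^1(dr)$, so it tends to zero at $0$ and at $\infty$. Integrating by
parts in $r$ gives \eqref{F3}, since $\frac d2-\frac{d-b}{\alpha+2}=\frac2{\alpha+2}$.
\end{proof}

\section{Reduction to the two a priori estimates}\label{S:3}
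In this section we take Propositions \ref{P:LTS} and \ref{P:Mor} as given.

\begin{proof}[\textbf{Proof of Theorem \ref{T:1}}]
Let $I$ be the maximal lifespan of $u$, and let $J\subset I$ be a compact interval
containing $0$. The hypotheses give $0<\delta\le1$. For $R\ge4$, set
\[
K:=R^{-\frac12}\|\nabla v\|_{L^2_{t,x}}+\|h\|_{L^2_tX},\qquad
\kappa:=\frac{1+m^\alpha}{\sqrt\delta}\ge1,
\]
with time norms over $J$. By Proposition \ref{P:LTS}, $K$ is finite.

\smallskip
\noindent\textbf{Step 1: The error is small.}
Since $h=R^{-1}(x\cdot\nabla v+\frac d2v)$, inequality \eqref{Hardy} gives
\[
\big\||x|^{-1}h\big\|_{L^2_{t,x}}+R^{-1}\|v\|_{L^2_tY}
\lesssim R^{-1}\|\nabla v\|_{L^2_{t,x}}\le R^{-\frac12}K .
\]
By \eqref{interp}, H\"older's inequality in time and $b<2$,
\begin{equation}\label{gain}
\cE\lesssim\big(R^{-\frac12}K\big)^{\frac b2}K^{1-\frac b2}+R^{-\frac12}K
\lesssim R^{-\frac b4}K .
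\end{equation}

\smallskip
\noindent\textbf{Step 2: The a priori bound.}
As $\|v(t)\|_{L^2}\le m$, we may combine \eqref{coercive} with \eqref{Mor} to obtain
\[
R^{-\frac12}\|\nabla v\|_{L^2_{t,x}}
\lesssim\delta^{-\frac12}\big(m+m^{\frac\alpha2}\cE\big).
\]
We insert this into \eqref{LTS} and use \eqref{gain}. For some $C_0=C_0(d,b)\ge1$, this
gives
\[
K\le C_0\delta^{-\frac12}m+C_0\kappa R^{-\frac b4}K .
\]
Choose $R:=(2C_0\kappa)^{4/b}$, which is at least $4$. Then $K\le2C_0\delta^{-1/2}m$.
By Step 1, $\|u\|_{L^2_tY}\le\|v\|_{L^2_tY}+\|h\|_{L^2_tY}\lesssim R^{1/2}K$. Hence, by
\eqref{nonlin},
\begin{equation}\label{Fbound}
\|F(u)\|_{L^2_tY'}\le m^\alpha\|u\|_{L^2_tY}
\lesssim m^\alpha\kappa^{\frac2b}\delta^{-\frac12}m\le m\,\kappa^{1+\frac2b}.
\end{equation}
The bound is independent of $J$, so it holds on all of $I$.

\smallskip
\noindent\textbf{Step 3: Global existence and scattering.}
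Let $z$ solve \eqref{lin} on $\R$ with $z(0)=u_0$, where $G=F(u)$ on $I$ and $G=0$
elsewhere. Then $z=u$ on $I$. By \eqref{Fbound}, \eqref{embed} and Proposition
\ref{P:SZ}, $z$ belongs to $C(\R;L^2)$ and obeys \eqref{bound}, in particular with
$(q,r)=(\gamma,\rho)$. If $I$ had a finite endpoint $T$, the local solution with data
$z(T)$ at time $T$ would extend $u$ beyond $T$. Hence $I=\R$, and \eqref{bound} holds.
Finally, \eqref{SZ} gives
\[
\|e^{-it'\Delta}u(t')-e^{-it\Delta}u(t)\|_{L^2}\lesssim\|F(u)\|_{L^2([t,t'];Y')},
\qquad t<t'.
\]
So $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$, which is \eqref{scatter}.
\end{proof}

\section{Long time Strichartz estimate}\label{S:4}
In this section and the next, $J=[t_0,t_1]$. We first prove the monotonicity formula
on which both propositions rest. The coefficient $1$ of the gradient term in
\eqref{mono} is what allows us to reach the sharp threshold $M(Q)$.

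\begin{lem}\label{L:mono}
Let $z$ solve \eqref{lin} on $J\ni t_*$, with $z(t_*)\in L^2$ and $G\in L^2_tZ'$, where
$Z=X$ or $Z=Y$. Then $Pz\in L^2_tH^1_x$, and
\begin{gather}
\int_J\Big(\|\nabla Pz\|_{L^2}^2+\re\langle G,iBz\rangle\Big)dt
\le\frac\pi2R\,\|z\|_{L^\infty_tL^2_x}^2,\label{mono}\\
\|\nabla Pz\|_{L^2_{t,x}}
\lesssim R^{\frac12}\big(\|z(t_*)\|_{L^2}+\|G\|_{L^2_tZ'}\big).\label{smooth}
\end{gather}
\end{lem}
\begin{proof}
Let $f\in\cS$. From $\arctan(a/R)=\int_0^\infty e^{-Rs}\frac{\sin(as)}s\,ds$ and the
spectral theorem,
\[
iBf=R\int_0^\infty e^{-Rs}\,\frac{U(s)f-U(-s)f}{2s}\,ds .
\]
The integral converges absolutely in $H^1$, because
$\|U(s)f-U(-s)f\|_{H^1}\le2se^s\|\Lambda f\|_{H^1}$. We have
$\nabla U(\pm s)=e^{\pm s}U(\pm s)\nabla$ and
$\re\langle g,U(\pm s)g\rangle=\langle g,\cos(sA)g\rangle$. It follows that
\[
2\re\langle\nabla f,\nabla(iBf)\rangle=\langle\nabla f,k(A)\nabla f\rangle,\qquad
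k(a):=R\int_0^\infty e^{-Rs}\,\frac{e^s-e^{-s}}s\cos(as)\,ds .
\]
Writing $e^{-Rs}(e^s-e^{-s})/s=\int_{R-1}^{R+1}e^{-\lambda s}\,d\lambda$, we find
\[
k(a)=R\int_{R-1}^{R+1}\frac{\lambda\,d\lambda}{\lambda^2+a^2}
\ge\frac{2R^2}{(R+1)^2+a^2}=2\,\Big|\frac R{R+1+ia}\Big|^2 .
\]
In view of \eqref{gradP}, this means that
\begin{equation}\label{positive}
\re\langle-\Delta f,iBf\rangle\ge\|\nabla Pf\|_{L^2}^2,\qquad f\in\cS .
\end{equation}

Suppose now that $z$ is regular. Since $B$ is bounded and self-adjoint,
\[
\frac12\frac d{dt}\langle z,Bz\rangle=\re\langle i\partial_tz,iBz\rangle
=\re\langle-\Delta z+G,iBz\rangle
\ge\|\nabla Pz\|_{L^2}^2+\re\langle G,iBz\rangle .
\]
Integrating over $J$ and using $|\langle z,Bz\rangle|\le\frac\pi2R\|z\|_{L^2}^2$, we get
\eqref{mono}. By Lemma \ref{L:mult},
$|\langle G,iBz\rangle|\lesssim R\|G\|_{Z'}\|z\|_Z$. So \eqref{smooth} follows from
\eqref{mono} and \eqref{SZ}.

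For general $z$, take $z_n$ and $G_n$ as in Remark \ref{R:approx}. Applying
\eqref{smooth} to the differences $z_n-z_{n'}$ shows that $Pz_n$ is Cauchy in
$L^2_tH^1_x$, and its limit is $Pz$. By Lemma \ref{L:mult}, $Bz_n\to Bz$ in $L^2_tZ$.
Hence \eqref{mono} and \eqref{smooth} pass to the limit.
\end{proof}

The second step is to use \eqref{smooth} in its dual form.

\begin{lem}\label{L:dual}
Let $z$ solve \eqref{lin} on $J$, with $z(t_0)\in L^2$ and $G\in L^2_tY'$. Then
\begin{equation}\label{dual}
\|(1-P)z\|_{L^2_tX}\lesssim\|z(t_0)\|_{L^2}
+R^{-\frac12}\|\nabla Pz\|_{L^2_{t,x}}+\|(1-P)G\|_{L^2_tY'} .
\end{equation}
\end{lem}
\begin{proof}
Every term of \eqref{dual} is continuous under the approximation of Remark
\ref{R:approx}; for the gradient term this follows from \eqref{smooth}. So we may
assume that $z$ is regular. Then $\tilde z:=(1-P)z$ belongs to $C^1(J;H^2)$, and
\eqref{comm} gives
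\[
(i\partial_t+\Delta)\tilde z=(1-P)G+\frac2RP\Delta Pz .
\]
Let $g$ be simple with $\|g\|_{L^2_tX'}\le1$, and let $\psi$ be the regular solution of
$(i\partial_t+\Delta)\psi=g$ with $\psi(t_1)=0$. By \eqref{SZ}, \eqref{comm} and
\eqref{smooth} with $Z=X$,
\begin{equation}\label{test}
\|\psi\|_{L^\infty_tL^2_x}+\|\psi\|_{L^2_tY}
+R^{-\frac12}\|\nabla P^*\psi\|_{L^2_{t,x}}\lesssim1 .
\end{equation}
Integrating $\frac d{dt}\langle\tilde z,\psi\rangle$ over $J$, we obtain
\[
\int_J\langle\tilde z,g\rangle\,dt
=i\langle\tilde z(t_0),\psi(t_0)\rangle
+\int_J\langle(1-P)G,\psi\rangle\,dt
-\frac2R\int_J\langle\nabla Pz,\nabla P^*\psi\rangle\,dt .
\]
By \eqref{test}, the modulus of this expression is at most a constant times the right
side of \eqref{dual}. Taking the supremum over $g$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:LTS}}]
By Proposition \ref{P:LWP}, the last two lemmas apply with $z=u$ and $G=F(u)$. In
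particular $v\in L^2_tH^1_x$. Also $h\in L^2_t(X\cap Y)$, because $P$ is bounded on $X$
and on $Y$. For almost every $t$, the function $f=u(t)$ satisfies the hypotheses of
Lemma \ref{L:F}. Thus \eqref{F2} gives
$\|(1-P)F(u)\|_{L^2_tY'}\lesssim m^\alpha\cE$, and \eqref{LTS} follows from
\eqref{dual}.
\end{proof}

\section{Morawetz estimate}\label{S:5}
It remains to evaluate the nonlinear term in \eqref{mono}. By \eqref{factor}, it is
twice the potential energy of $v$, up to an error which is quadratic in $\cE$.

\begin{proof}[\textbf{Proof of Proposition \ref{P:Mor}}]
Fix a time at which $u\in L^2\cap Y$ and $v\in H^1$; almost every time has this
property. Since $Rh=\Lambda v$, identity \eqref{factor} reads
$iBu=\Lambda v+R(1-P^*)Wh$. Hence
\[
\langle F(u),iBu\rangle
=\langle F(v),\Lambda v\rangle
+R\langle F(u)-F(v),h\rangle
+R\langle(1-P)F(u),Wh\rangle .
\]
By \eqref{F3}, $\|\nabla v\|_{L^2}^2+\re\langle F(v),\Lambda v\rangle=2E(v)$. We bound
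the other two terms by \eqref{F1}, \eqref{F2} and Lemma \ref{L:mult}, and obtain
\[
\Big|\|\nabla v\|_{L^2}^2+\re\langle F(u),iBu\rangle-2E(v)\Big|
\lesssim Rm^\alpha\big(\|h\|_Y+R^{-1}\|v\|_Y\big)\|h\|_Y .
\]
Now integrate over $J$ and apply \eqref{mono} with $z=u$, $G=F(u)$ and $Z=Y$. This
yields
\[
2\int_JE(v(t))\,dt\le\frac\pi2Rm^2+CRm^\alpha\cE^2,
\]
which is \eqref{Mor}.
\end{proof}

\appendix
\section{Functions of the dilation generator}
We use Mikhlin's theorem on the line \cite[Section 6.2]{Grafakos}: if $n\in C^1(\R)$
and $|n(\eta)|+|\eta\,n'(\eta)|\le1$ for all $\eta$, then the Fourier multiplier with
symbol $n$ is bounded on $L^r(\R)$ for $1<r<\infty$, with a bound depending only
on $r$.

\begin{proof}[\textbf{Proof of Lemma \ref{L:mult}}]
Let $\sigma$ be $\arctan$ or $w$. Both are holomorphic for $|\im a|<1$, with
derivatives $(1+a^2)^{-1}$ and $2i(a-\arctan a)/a^3$ respectively. In the strip
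$|\im a|\le\frac12$ these derivatives are $O((1+|a|)^{-2})$. Therefore
\begin{equation}\label{symbol}
|\sigma(a)|+|a\,\sigma'(a)|\lesssim1\qquad\text{for }|\im a|\le\tfrac12 .
\end{equation}
We must show that $\|\sigma(A/R)f\|_Z\lesssim\|f\|_Z$. Since $\cD$ is dense in
$L^2\cap Z$, we may take $f\in\cD$.

For $(y,\omega)\in\R\times\mathbb S^{d-1}$, put
$f^\sharp(y,\omega):=e^{dy/2}f(e^y\omega)$. The map $f\mapsto f^\sharp$ is unitary from
$L^2(\R^d)$ onto $L^2(\R\times\mathbb S^{d-1})$, and it turns $U(s)$ into the
translation $y\mapsto y+s$. So $\sigma(A/R)$ becomes the Fourier multiplier in $y$ with
symbol $\sigma(\xi/R)$. In polar coordinates,
\[
\|f\|_Z=\|e^{-y}f^\sharp\|_{L^r(\R\times\mathbb S^{d-1})},
\]
where $r=\frac{2d}{d-2}$ if $Z=X$, and $r=p$ if $Z=Y$.

Fix $\omega$ and let $\phi:=f^\sharp(\cdot,\omega)\in C_c^\infty(\R)$. The function
$\hat\phi(\xi)=\int e^{-iy\xi}\phi(y)\,dy$ is entire and decays rapidly in horizontal
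strips. As $R\ge4$, we may move the contour to the line $\xi=\eta-i$, $\eta\in\R$:
\[
e^{-y}\int_\R e^{iy\xi}\sigma\Big(\frac\xi R\Big)\hat\phi(\xi)\,\frac{d\xi}{2\pi}
=\int_\R e^{iy\eta}\sigma\Big(\frac{\eta-i}R\Big)
\widehat{(e^{-y}\phi)}(\eta)\,\frac{d\eta}{2\pi}.
\]
By \eqref{symbol}, the symbol $n(\eta)=\sigma(\frac{\eta-i}R)$ satisfies
$|n(\eta)|+|\eta\,n'(\eta)|\lesssim1$ uniformly in $R$. So the $L^r(\R)$ norm of the
left side is $\lesssim\|e^{-y}\phi\|_{L^r(\R)}$. Taking $r$th powers and integrating in
$\omega$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT}
L. Aloui, S. Tayachi,
\emph{Local well-posedness for the inhomogeneous nonlinear Schr\"odinger equation},
Discrete Contin. Dyn. Syst. \textbf{41} (2021), 5409--5437.

\bibitem{CC}
L. Campos, M. Cardoso,
\emph{A Virial-Morawetz approach to scattering for the non-radial inhomogeneous NLS},
arXiv:2104.11266.

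\bibitem{Dodson1}
B. Dodson,
\emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear
Schr\"odinger equation when $d\ge3$},
J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

\bibitem{Dodson4}
B. Dodson,
\emph{Global well-posedness and scattering for the mass critical nonlinear
Schr\"odinger equation with mass below the mass of the ground state},
Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem{Dodson2}
B. Dodson,
\emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear
Schr\"odinger equation when $d=1$},
Amer. J. Math. \textbf{138} (2016), 531--569.

\bibitem{Dodson3}
B. Dodson,
\emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear
Schr\"odinger equation when $d=2$},
Duke Math. J. \textbf{165} (2016), 3435--3516.

\bibitem{DM}
B. Dodson, J. Murphy,
\emph{A new proof of scattering below the ground state for the 3d radial focusing cubic
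NLS}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4859--4867.

\bibitem{Genoud}
F. Genoud,
\emph{An inhomogeneous, $L^2$-critical, nonlinear Schr\"odinger equation},
Z. Anal. Anwend. \textbf{31} (2012), 283--290.

\bibitem{GS}
F. Genoud, C. A. Stuart,
\emph{Schr\"odinger equations with a spatially decaying nonlinearity: existence and
stability of standing waves},
Discrete Contin. Dyn. Syst. \textbf{21} (2008), 137--186.

\bibitem{Grafakos}
L. Grafakos,
\emph{Classical Fourier Analysis}, 3rd ed., Grad. Texts in Math. 249, Springer, 2014.

\bibitem{Kato}
T. Kato,
\emph{Smooth operators and commutators}, Studia Math. \textbf{31} (1968), 535--546.

\bibitem{KT}
M. Keel, T. Tao,
\emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM}
C. Kenig, F. Merle,
\emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing,
non-linear Schr\"odinger equation in the radial case},
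Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KTV}
R. Killip, T. Tao, M. Visan,
\emph{The cubic nonlinear Schr\"odinger equation in two dimensions with radial data},
J. Eur. Math. Soc. \textbf{11} (2009), 1203--1258.

\bibitem{KVZ}
R. Killip, M. Visan, X. Zhang,
\emph{The mass-critical nonlinear Schr\"odinger equation with radial data in dimensions
three and higher}, Anal. PDE \textbf{1} (2008), 229--266.

\bibitem{KLS}
J. Kim, Y. Lee, I. Seo,
\emph{On well-posedness for the inhomogeneous nonlinear Schr\"odinger equation in the
critical case}, arXiv:1907.11871.

\bibitem{LS}
B. Liu, A. Soffer,
\emph{The large time asymptotics of nonlinear multichannel Schr\"odinger equations},
arXiv:2501.07732; see also the summary arXiv:2012.14382.

\bibitem{Liu}
X. Liu,
\emph{Global well-posedness and scattering for the mass-critical NLS with an
inverse-square potential}, arXiv:2612.07336.

\bibitem{LMZ}
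X. Liu, C. Miao, J. Zheng,
\emph{Global well-posedness and scattering for mass-critical inhomogeneous NLS when
$d\ge3$}, arXiv version, December 2024.

\bibitem{Mourre}
E. Mourre,
\emph{Absence of singular continuous spectrum for certain self-adjoint operators},
Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem{Murphy}
J. Murphy,
\emph{A simple proof of scattering for the intercritical inhomogeneous NLS},
arXiv:2101.04811.

\bibitem{ONeil}
R. O'Neil,
\emph{Convolution operators and $L(p,q)$ spaces},
Duke Math. J. \textbf{30} (1963), 129--142.

\bibitem{Soffer}
A. Soffer,
\emph{Monotonic local decay estimates}, arXiv:1110.6549.

\bibitem{TVZ}
T. Tao, M. Visan, X. Zhang,
\emph{Global well-posedness and scattering for the defocusing mass-critical nonlinear
Schr\"odinger equation for radial data in high dimensions},
Duke Math. J. \textbf{140} (2007), 165--202.

\bibitem{Wang}
J. Wang,
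\emph{A new proof of global well-posedness for the mass-critical nonlinear
Schr\"odinger equation and its extension to Hamiltonian systems}, arXiv:2611.41180.

\bibitem{Yanagida}
E. Yanagida,
\emph{Uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$ in
$\mathbb R^n$}, Arch. Ration. Mech. Anal. \textbf{115} (1991), 257--274.

\end{thebibliography}
\end{document}
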